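\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\C{{\mathbb C}}\def\bD{{\mathbb D}}
\def\cF{{\mathscr F}}\def\cH{{\mathscr H}}\def\cB{{\mathscr B}}\def\O{{\mathscr O}}
\def\reg{\mathrm{reg}_{\mathrm{syn}}}\def\dR{\mathrm{dR}}\def\rig{\mathrm{rig}}
\def\ua{{\underline a}}\def\ub{{\underline b}}\def\ve{\varepsilon}\def\vp{\varphi}

\begin{document}
\title{Non-vanishing of the syntomic regulators of Ross symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix an odd prime $p$. We prove that the syntomic regulators of the Ross symbols on Fermat curves, and of the higher Ross symbols on hypergeometric schemes of any given dimension, are non-zero on all but finitely many Frobenius orbits of characters. The exceptional set depends neither on the degree nor on the fiber. Moreover the proportion of vanishing components in an orbit tends to zero. This gives the non-vanishing of Asakura's $p$-adic hypergeometric values $\cF_{a,b}(1)$ for almost all parameters, and an independence theorem of Leopoldt type with bounded defect.
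\end{abstract}

\noindent\textbf{MSC} (2020): 19F27, 14F30, 11S80

\section{Introduction}
Let $p$ be an odd prime, $W=W(\overline{\mathbb F}_p)$ and $K=W[1/p]$. For $\ua=(a_1,\dots,a_s)\in\Z_p^s$ put
\[
F_\ua(t)=\sum_{n\ge0}\frac{(a_1)_n}{n!}\cdots\frac{(a_s)_n}{n!}t^n .
\]
Every $a\in\Z_p$ can be written uniquely as $pa'-l$ with $a'\in\Z_p$ and $l\in\{0,\dots,p-1\}$, and $a'$ is called the Dwork prime of $a$. Asakura \cite{A1} defined the $p$-adic hypergeometric function of logarithmic type $\cF_\ua=G_\ua/F_\ua$ by
\[
G_\ua(t)=\sum_i(\psi_p(a_i)+\gamma_p)+\int_0^t\bigl(F_\ua(t)-F_{\ua'}(t^p)\bigr)\frac{dt}t ,
\]
where $\psi_p$ and $\gamma_p$ are his $p$-adic digamma function and Euler constant. Call $(a,b)\in\Z_p^2$ \emph{ordinary} if $-a$ and $-b$ add without carries in base $p$. The value $\cF_{a,b}(1)$ is then defined.

This value has a geometric meaning. Let $p\nmid N$, and let $X_N$ be the Fermat curve $z^N+w^N=1$ over $W$. Write the syntomic regulator of the Ross symbol as
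\begin{equation}\label{defR}
\reg\{1-z,1-w\}=\sum_{\substack{0<i,j<N\\ i+j\ne N}}R\Bigl(\frac iN,\frac jN\Bigr)\,N^{-1}z^{i-1}w^{j-N}dz\ \in H^1_\dR(X_N/K).
\end{equation}
We shall see that the coefficient depends only on $(i/N,j/N)$. For ordinary pairs and $p>N$, Asakura proved that $R(a,b)=\cF_{a,b}(1)$ and conjectured that this number is not zero \cite[Theorem 4.11, Conjecture 4.17]{A1}.

The real regulator of this symbol is non-zero by Ross \cite{Ross}; see also Otsubo \cite{O}. In the $p$-adic case there is no positivity to use, and the question resembles the non-vanishing of $\zeta_p(3)$. The formulas in \cite{A1,A3,AH} allow one to test individual cases numerically. In this paper we fix $p$ and treat all degrees together.

The Dwork prime permutes $(\Z_{(p)}\cap(0,1))^s$ with finite orbits, which we call \emph{Dwork orbits}. They correspond to the Frobenius orbits of characters of $\mu_N^s$. Our first result concerns the Fermat curves.

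\begin{thm}\label{main1}
\begin{enumerate}
\item[\rm(1)] The function $(a+b)R(a,b)$ extends to an analytic function on each residue class of $\Z_p^2$ modulo $p$. The equality $R(a,b)=\cF_{a,b}(1)$ holds for the ordinary pairs in \eqref{defR} for every $N$ prime to $p$.
\item[\rm(2)] Let $\epsilon>0$. For all but finitely many Dwork orbits $O$ outside the line $a+b=1$,
\[
\#\{(a,b)\in O\mid R(a,b)=0\}<\epsilon\cdot\#O .
\]
\item[\rm(3)] Each line contains only finitely many of the pairs in \eqref{defR} with $R(a,b)=0$, as $N$ varies.
\end{enumerate}
\end{thm}
For example, $\cF_{a,a}(1)\neq0$ for all but finitely many rational $a\in(0,1)$ such that $(a,a)$ is ordinary.

Our second result holds in every dimension. Let $s\ge2$ and $\alpha\in W$ with $\alpha\not\equiv0,1$ mod $p$. Following \cite{A2}, consider the hypergeometric scheme
\[
U_\alpha:\ (1-x_1^N)\cdots(1-x_s^N)=\alpha
\]
and the symbol $\xi=\{1-x_1,\dots,1-x_s\}$. For $s=2$ these are affine parts of the hypergeometric curves of \cite{A1}. Let $\reg(\xi)_\ua$ be the component of $\reg(\xi)\in H^{s-1}_\dR(U_\alpha/K)$ on which $\mu_N^s$ acts as on $\prod x_i^{-Na_i}$. Whether it vanishes does not depend on the choice of the common denominator $N$ of $\ua$.

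\begin{thm}\label{main2}
Fix $p$, $s$ and $\epsilon>0$. All but finitely many Dwork orbits $O$ have the following property. For every $\alpha\in W$ with $\alpha\not\equiv 0,1$ mod $p$,
\[
\#\{\ua\in O\mid\reg(\xi)_\ua=0\}<\epsilon\cdot\#O .
\]
\end{thm}

The higher Ross symbols of \cite{A2} are the $(N-1)^s$ elements
\[
\xi(\underline\nu)=\Bigl\{\frac{1-x_1}{1-\nu_1x_1},\dots,\frac{1-x_s}{1-\nu_sx_s}\Bigr\},\qquad\nu_i\in\mu_N\setminus\{1\}.
\]
By analogy with Leopoldt's conjecture, one may ask whether their regulators are independent over $\Q_p$.

\begin{thm}\label{main3}
\begin{enumerate}
\item[\rm(1)] There is a constant $C=C(p,s)$ such that, for all $N$ prime to $p$ and all $\alpha\not\equiv0,1$, the elements $\reg(\xi(\underline\nu))$ span a $\Q_p$-space of dimension at least $(N-1)^s-C$.
\item[\rm(2)] For all but finitely many such $\alpha$ in $\Z_p$, they are linearly independent over $\Q_p$ for every $N$ prime to $p$.
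\end{enumerate}
\end{thm}

We do not determine the exceptional sets. In particular Asakura's conjecture in its original range $p>N$, which consists of finitely many cases for each $p$, remains open. Also, Theorem \ref{main2} concerns the whole eigencomponent, and not its pairing with a unit root vector.

The proof has three steps. First, the regulator is an analytic function of the parameter $\ua$. This is an instance of Dwork's Boyarsky principle \cite{Dw}. Second, an analytic set which contains a positive proportion of infinitely many Dwork orbits contains a piece of a rational line. We prove this by combining recurrence with Noetherian induction, as in \cite{BGT}; compare also the linearity theorem of Esnault and Kerz \cite{EK}. Third, the regulator cannot vanish along such a line. If it did, Frobenius would identify the contiguity relation of length $pn$ with the one of length $n$, and the former has too many poles.

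In \S\ref{s2} we express the regulator by an equation in twisted de Rham cohomology and derive its contiguity relations. Analyticity is proved in \S\ref{s3}. The second and third steps, and the proofs of the theorems, are in \S\ref{s4}.

\medskip\noindent\textbf{Notation.}
$(-)^\dag$ is the weak completion, $\Gamma_p$ is Morita's gamma function, $B$ is Euler's beta function, and $1_i\in\Z^s$ is the $i$-th unit vector. Rigid cohomology of a smooth affine $W$-scheme means that of its special fiber.

\section{Syntomic regulators and contiguity relations}\label{s2}
\subsection{Twisted de Rham cohomology}
We treat two cases together:
\[
\text{(H)}\quad s\ge2,\ \alpha\not\equiv0,1 \bmod p;\qquad\qquad\text{(F)}\quad s=2,\ \alpha=1.
\]
Call $\ua$ \emph{resonant} if some $a_i$ is an integer or, in case (F), if $a_1+a_2$ is an integer. In this section $\ua\in\Z_{(p)}^s$ is non-resonant, but need not lie in $(0,1)^s$. Then $\ua'$ is non-resonant too.

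Let $T=\operatorname{Spec}W[u_i,(u_i-u_i^2)^{-1}\mid 1\le i\le s]$ and $t=u_1\cdots u_s$. Let $V\to T$ be the \'etale covering $x_i^N=1-u_i$, where $N\ua\in\Z^s$, and let $V_\alpha$ be the fiber $t=\alpha$. In case (H) this is the open subset $x_1\cdots x_s\ne0$ of $U_\alpha$. In case (F) it is an open subset of $X_N$, through $z=x_1^{-1}$ and $w=x_2^{-1}$. Put
\[
e_\ua=\prod_i x_i^{-Na_i}=\prod_i(1-u_i)^{-a_i},\qquad M_\ua=e_\ua\,\O(T)^\dag_K,\qquad D_i=u_i\frac{\partial}{\partial u_i},
\]
\[
\cH_\ua=M_\ua\Big/\sum_{i,j}(D_i-D_j)M_\ua .
\]
These modules depend only on $\ua$ mod $\Z^s$. The $D_i$ induce one and the same operator $D$ on $\cH_\ua$.

Let $H_\ua(\alpha)\subset H^{s-1}_\rig(V_\alpha)$ be the eigenspace on which $\mu_N^s$ acts as on $e_\ua$, and put $\omega=\frac{du_2}{u_2}\wedge\dots\wedge\frac{du_s}{u_s}$. The vector fields $D_i-D_j$ are tangent to the fibers and preserve $\omega$. So there is a map
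\[
\cH_\ua\longrightarrow H_\ua(\alpha),\qquad m\longmapsto m(\alpha):=[m\omega],
\]
under which $D$ corresponds to the Gauss--Manin derivation $t\,d/dt$.

From $D_ie_\ua=u_i(D_i+a_i)e_\ua$ we get the following relations in $\cH_\ua$:
\begin{equation}\label{rel}
e_{\ua+1_i}=(1+D/a_i)e_\ua,\qquad P_\ua e_\ua=0,\qquad P_\ua:=D^s-t\prod_i(D+a_i).
\end{equation}
Since $P_\ua\equiv(-a_i)^s$ modulo the left ideal generated by $D+a_i$, the first relation can be inverted at the cost of a power of $a_i$. Hence for $h\in\Z^s$
\begin{equation}\label{Qh}
e_{\ua+h}=Q_he_\ua ,
\end{equation}
where $Q_h$ is a polynomial in $\ua,t,D$ divided by a product of factors $a_i+j$ with $j$ between $0$ and $h_i$.

\begin{lem}\label{basis}
In case {\rm(H)}, the classes $(D^je_\ua)(\alpha)$, $0\le j<s$, form a basis of $H_\ua(\alpha)$. In case {\rm(F)}, $e_\ua(1)$ is a basis, and
\begin{equation}\label{beta}
e_{\ua+h}(1)=\frac{B(\ua+h)}{B(\ua)}\,e_\ua(1)=\frac{(a_1)_{h_1}(a_2)_{h_2}}{(a_1+a_2)_{h_1+h_2}}\,e_\ua(1).
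\end{equation}
The space $H_\ua(\alpha)$ is the corresponding eigenspace of $H^{s-1}_\dR(U_\alpha/K)$, respectively of $H^1_\dR(X_N/K)$.
\end{lem}
\begin{proof}
Case (F) is the standard description of the cohomology of Fermat curves. In case (H), $U_\alpha$ is the complement of a relative normal crossing divisor in a smooth projective $W$-scheme \cite[Proposition 2.1]{A2}. So its rigid and de Rham cohomologies agree \cite{BC}. The $i$-th factor of $\mu_N^s$ fixes the divisor $x_i=0$. By the Gysin sequence, removing these divisors does not change our eigenspace.

For $\ua\in(0,1)^s$, \cite[Corollary 3.6]{A2} states that the eigenspace of the relative de Rham cohomology is $\mathscr D/\mathscr DP_\ua$ with generator $e_\ua\omega$. Here $\mathscr D$ is the ring of differential operators on $K[t,(t-t^2)^{-1}]$. The other $\ua$ follow from \eqref{Qh}.
\end{proof}

\begin{lem}\label{inj}
$D$ is injective on $\cH_\ua$.
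\end{lem}
\begin{proof}
The de Rham complex of $M_\ua$ is the Koszul complex of the $D_i$. The scheme $V$ is a product of $s$ affine curves, and on each of them our character does not occur in $H^0$. By the K\"unneth formula \cite{Ber}, the complex is exact in degrees less than $s$.

If $Dm=0$ in $\cH_\ua$, we can write $m=\sum m_i$ with $\sum D_im_i=0$. Then $m_i=\sum_jD_jm_{ij}$ with $m_{ij}=-m_{ji}$. Hence $m=\sum_{i<j}(D_j-D_i)m_{ij}$.
\end{proof}

\subsection{The regulator}
Let $\beta$ be the image of $\alpha$ under the Frobenius of $W$, and $c=\beta/\alpha^p\in1+pW$. Let $\vp$ be the $W$-linear lift of Frobenius on $\O(V)^\dag$ with $\vp(u_1)=cu_1^p$ and $\vp(u_i)=u_i^p$ for $i>1$. It maps $M_{\ua'}$ to $M_\ua$, and $D_i\vp=p\vp D_i$. Since $\vp(t)=ct^p$, it induces
\[
\vp:H_{\ua'}(\beta)\longrightarrow H_\ua(\alpha),\qquad m(\beta)\longmapsto(\vp m)(\alpha).
\]
This is $p^{1-s}$ times the linearized Frobenius, so it is bijective.

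For $a\in\Z_p$ and $0\le r<p$ put
\[
\gamma_{a,r}(X)=\frac{\Gamma_p(a+pX)}{\Gamma_p(a)}\,\frac{\Gamma_p(1)}{\Gamma_p(1+pX)}\,\frac{(a+pX)_r}{(1+pX)_r},
\]
\[
g_r(X)=c^{-X}\prod_{i=1}^s\gamma_{a_i,r}(X),\qquad\Lambda_r(X)=\frac{g_r(X)-\delta_{r0}}{r+pX},
\]
where $\delta_{r0}$ is the Kronecker symbol. Note that $g_0(0)=1$.

The Taylor series of $\Gamma_p$ at $0$ converges for $|x|<p^{-1/p-1/(p-1)}$ \cite[Ch.~7]{Rob}, and $\Gamma_p(x)\Gamma_p(-x)=1$ there. As $p$ is odd, this disc is larger than $|x|\le|p|$. Thus for some $\rho\in(1,p)$, and for $\ua$ in a fixed class modulo $p$, all these functions are power series in $(\ua',X)$ converging on $|a_i'|\le1$, $|X|\le\rho$.

Now $D_i^ke_{\ua'}/e_{\ua'}$ is a polynomial of degree at most $k$ in $(1-u_i)^{-1}$ over $\Z[a_i']$. So $g(D_1,\dots,D_s)e_{\ua'}$ is defined in $M_{\ua'}$ for every power series $g$ converging on $|X_i|\le\rho$. We write $g(D)$ for $g(D_1)$.

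\begin{prop}\label{regf}
There is a unique $\ve_\ua\in\cH_\ua$ such that
\begin{equation}\label{ode}
D\ve_\ua=e_\ua-\vp e_{\ua'} .
\end{equation}
It is given by
\begin{equation}\label{eps}
\ve_\ua=\sum_{r=0}^{p-1}t^r\vp\bigl(\Lambda_r(D)e_{\ua'}\bigr).
\end{equation}
If $\ua\in(0,1)^s$, then $\reg(\xi)_\ua=N^{-s}\ve_\ua(\alpha)$.
\end{prop}
\begin{proof}
Uniqueness is Lemma \ref{inj}. Separating the factors divisible by $p$ gives
\[
\frac{(a)_{pn+r}}{(pn+r)!}=\gamma_{a,r}(n)\frac{(a')_n}{n!}.
\]
By comparing expansions at $u=0$ we deduce, with $\partial=u\,d/du$,
\begin{equation}\label{one}
(1-u)^{-a}=\sum_{r=0}^{p-1}u^r\Bigl(c^{-\partial}\gamma_{a,r}(\partial)(1-u)^{-a'}\Bigr)\Big|_{u\mapsto cu^p}.
\end{equation}
Multiply these identities for $u=u_1,\dots,u_s$, with $c$ replaced by $1$ for $i>1$. This writes $e_\ua$ as a sum of terms
\[
u_1^{r_1}\cdots u_s^{r_s}\,\vp\bigl(g(D_1,\dots,D_s)e_{\ua'}\bigr).
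\]
On such a term, $D_i$ acts by multiplying $g$ by $r_i+pX_i$. If $r_i\ne r_j$, then $r_i-r_j+p(X_i-X_j)$ is invertible, so the term vanishes in $\cH_\ua$. If all $r_i$ are equal, we may replace every $X_i$ by $X_1$. Hence
\begin{equation}\label{eg}
e_\ua=\sum_rt^r\vp\bigl(g_r(D)e_{\ua'}\bigr)\quad\text{in }\cH_\ua,
\end{equation}
and \eqref{eps} satisfies \eqref{ode}.

We recall the cup-product formula for the regulator \cite[Ch.~I, \S3]{Ka}, \cite{Be}, which also fixes our normalization. Let $f_1,\dots,f_s$ be units on a smooth affine $W$-scheme with a Frobenius lift $\phi$. Put
\[
\eta=\sum_i\frac{(-1)^{i-1}}p\log\Bigl(\frac{f_i^p}{\phi f_i}\Bigr)\bigwedge_{j<i}\frac{df_j}{f_j}\wedge\bigwedge_{j>i}\frac{d\phi f_j}{p\,\phi f_j},
\qquad\text{so that}\quad d\eta=\Bigl(1-\frac{\phi^*}{p^s}\Bigr)\bigwedge_j\frac{df_j}{f_j}.
\]
If the relative dimension is $s-1$, then $\reg\{f_1,\dots,f_s\}$ is the class of $\eta$ in $H^{s-1}_\rig$.

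Take $f_i=1-x_i$ on $V$, and let $\phi$ be the semilinear version of $\vp$. It preserves $V_\alpha$, so $\reg(\xi)=[\eta|_{V_\alpha}]$. Write the $\ua$-component of $\eta$ as $N^{-s}\sum_i(-1)^{i-1}m_i\bigwedge_{j\ne i}du_j/u_j$. Its restriction to $V_\alpha$ is $N^{-s}(\sum m_i)\omega$. Since
\[
d\log(1-x_i)=\frac1N\sum_{k=0}^{N-1}x_i^{-k}\frac{du_i}{u_i},
\]
the formula for $d\eta$ reads $\sum D_im_i=e_\ua-\vp e_{\ua'}$. Therefore $\sum m_i=\ve_\ua$ in $\cH_\ua$.
\end{proof}

In case (F), the symbols $\{1-z,1-w\}$ and $\xi$ differ by symbols with an entry $-x_i$. The regulator of each of these is invariant under one factor of $\mu_N^2$. Moreover $e_\ua\omega=Nz^{i-1}w^{j-N}dz$ for $\ua=(i/N,j/N)$. So the coefficient in \eqref{defR} is given by
\begin{equation}\label{Rdef}
\ve_\ua(1)=R(\ua)\,e_\ua(1).
\end{equation}
We use this to define $R(\ua)$ for all non-resonant $\ua\in\Z_{(p)}^2$.

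\subsection{Contiguity relations}
For $h\in\Z^s$, choose a lattice path from $0$ to $h$ and put
\begin{equation}\label{rh}
r_h(\ua)=\sum\pm\frac{e_{\ua+k}}{a_i+k_i}\in\cH_\ua .
\end{equation}
The sum runs over the edges $\{k,k+1_i\}$ of the path, and the sign is $+$ if the edge is traversed from $k$ to $k+1_i$. By \eqref{rel} we have $Dr_h(\ua)=e_{\ua+h}-e_\ua$. So $r_h(\ua)$ does not depend on the path.

\begin{lem}\label{contig}
$\ve_{\ua+ph}-\ve_\ua=r_{ph}(\ua)-p^{-1}\vp\,r_h(\ua')$.
\end{lem}
\begin{proof}
Since $(\ua+ph)'=\ua'+h$, both sides have the same image under $D$.
\end{proof}

\section{Analytic dependence on the parameters}\label{s3}
Let $\bD$ be the disjoint union of the $p^s$ closed polydiscs of radius $|p|$ which cover $\Z_p^s$, viewed as an affinoid over $K$. On each of them, $\ua'$ is a coordinate ranging over the closed unit polydisc.

\subsection{Hypergeometric schemes}
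Let $\cB$ be the affinoid $\{(\alpha,c)\mid|\alpha|=|1-\alpha|=1,\ |c-1|\le|p|\}$. Each $\alpha$ in case (H) gives a $K$-point $\tilde\alpha=(\alpha,c)$ of $\cB$.

\begin{prop}\label{anH}
There are analytic functions $E_0,\dots,E_{s-1}$ on $\bD\times\cB$ such that, in case {\rm(H)},
\[
\ve_\ua(\alpha)=\vp\Bigl(\sum_jE_j(\ua,\tilde\alpha)\,(D^je_{\ua'})(\beta)\Bigr)
\]
for all non-resonant $\ua\in\Z_{(p)}^s$. In particular $\ve_\ua(\alpha)=0$ if and only if all $E_j(\ua,\tilde\alpha)$ vanish.
\end{prop}
\begin{proof}
Write $\Lambda(X)=\sum_r\alpha^r\Lambda_r(X)=\sum_k\lambda_kX^k$. The $\lambda_k$ are analytic on $\bD\times\cB$, with norms $O(\rho^{-k})$. By \eqref{eps}, $\ve_\ua(\alpha)$ is the image of $(\Lambda(D)e_{\ua'})(\beta)$ under $\vp$.

Divide $D^k=S_kP_{\ua'}+\sum_{j<s}c_{kj}D^j$. By induction on $k$, the $c_{kj}$ and $S_k$ are polynomials of degree $O(k)$ with integer coefficients in $\ua'$, $(1-t)^{-1}$ and, for $S_k$, $D$. Hence
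\[
E_j=\sum_k\lambda_k\,c_{kj}\big|_{t=c\alpha^p}
\]
converges on $\bD\times\cB$.

Reading $D$ as $D_1$, we have $P_{\ua'}e_{\ua'}=\sum(D_i-D_1)m_i$ with $m_i$ algebraic. The operators $D_i-D_1$ commute with $S_k$. So on $V_\beta$
\[
\Lambda(D)e_{\ua'}-\sum_jE_jD^je_{\ua'}=\sum_i(D_i-D_1)\sum_k\lambda_kS_km_i .
\]
The inner sums are overconvergent, by the bounds on $\lambda_k$ and $S_k$. This proves the formula. The last assertion follows from Lemma \ref{basis} and the bijectivity of $\vp$.
\end{proof}

\subsection{Fermat curves}
The division above is not available at $t=1$. We compare two Frobenius lifts instead. In this subsection we are in case (F), so $c=1$, and we write $\ua=(a,b)$.

\begin{prop}\label{anF}
$(a+b)R(a,b)$ is the restriction of an analytic function on $\bD$.
\end{prop}
\begin{proof}
Put $y=z^N$. On $V_1$ we have
\[
u_1=u_2^{-1}=\frac{y-1}y,\qquad e:=e_\ua=y^a(1-y)^b,\qquad\omega=\frac{dy}{y(1-y)}.
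\]
The lift $\vp_0=\vp$ sends $y$ to $y^p/(y^p+(1-y)^p)$. Let $\vp_1$ be the lift $y\mapsto y^p$. Put $\kappa_i=(1-u_i)^{-a_i}du_i/u_i$, let $\kappa_i'$ be the same form for $a_i'$, and put $\kappa_{ij}=p^{-1}\vp_j^*\kappa_i'$. By \eqref{one}, the function
\[
L_{i0}=\sum_ru_i^r\,\vp\Bigl(\frac{\gamma_{a_i,r}(D_i)-\delta_{r0}}{r+pD_i}(1-u_i)^{-a_i'}\Bigr)
\]
of $u_i$ satisfies $dL_{i0}=\kappa_i-\kappa_{i0}$. It follows that $\ve_\ua$ is represented by
\begin{equation}\label{m}
m=L_{10}\cdot\vp\bigl((1-u_2)^{-b'}\bigr)+(1-u_1)^{-a}L_{20}.
\end{equation}
To check \eqref{ode}, apply $D_1$ to the first term and $D_2$ to the second.

By Taylor expansion in $\vp_0(y)-\vp_1(y)$, define
\[
I_i=\frac1p\int_{\vp_1(y)}^{\vp_0(y)}\kappa_i',\qquad J=\frac1{p^2}\int_{\vp_1(y)}^{\vp_0(y)}\Bigl(\int_{\vp_1(y)}^{Y}\kappa_1'\Bigr)\kappa_2'(Y).
\]
Up to a fixed power of $p$, the $n$-th terms are divisible by $p^n/n!$, so these series converge. We have $dI_i=\kappa_{i0}-\kappa_{i1}$ and $dJ=I_1\kappa_{20}-I_2\kappa_{11}$. Put
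\[
L_{i1}=L_{i0}+I_i,\qquad\eta_j=L_{1j}\kappa_{2j}-L_{2j}\kappa_1,\qquad f=e^{-1}(L_{11}I_2-J).
\]
Then $dL_{ij}=\kappa_i-\kappa_{ij}$ and $\eta_0=m\omega$, and a direct computation gives
\[
\eta_0-\eta_1=d(ef).
\]
On each polydisc of $\bD$, both $f$ and $\eta_j/(e\omega)$ belong to $\Q_p\langle a',b',y,(y-y^2)^{-1}\rangle$. For fixed $a',b'\in\Z_p$ they are overconvergent in $y$.

Write $f=f_++f_-$, where $f_+$ is a series in $y$ and $f_-$ is the sum of the principal parts at $0$ and $1$. Put
\[
\tilde\eta=\eta_0-d(ef_+)=\eta_1+d(ef_-).
\]
We claim that
\begin{equation}\label{logform}
\tilde\eta=e\Bigl(c_0\frac{dy}y+c_1\frac{dy}{y-1}\Bigr),\qquad c_0,c_1\in\Q_p\langle a',b'\rangle .
\end{equation}
By density it suffices to prove that $\tilde\eta$ has this shape at each non-resonant rational $(a,b)$.

Consider the residue disc at $0$ or $1$ with $j=0$, or the disc at $\infty$ with $j=1$. Let $\pi$ be a local parameter at its center. On this disc, $\kappa_i$ and $\kappa_{ij}$ are $(1-u_i)^{-a_i}$ times forms with at most a simple pole at the center. This is because $0\le pa_i'-a_i<p$, and $du_i/u_i$ is regular at $\infty$. Up to an analytic unit, $(1-u_i)^{-a_i}$ is $\pi^\nu$ with $\nu\in\{0,\pm a_i\}$. So near the boundary of the disc we can write $L_{ij}=\sum_{n\in\Z}\ell_n\pi^{\nu+n}$. The equation for $dL_{ij}$ gives $(\nu+n)\ell_n=0$ for $n<0$, and hence $\ell_n=0$.

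Thus $\eta_j/e$ extends over the disc with at most a simple pole. The two expressions for $\tilde\eta$ show that $\tilde\eta/e$ does so on all three discs. This proves \eqref{logform}.

Finally, $de=e\,(a\,dy/y+b\,dy/(y-1))$. For $a+b\ne0$ we obtain
\begin{equation}\label{red}
\eta_0=\frac{bc_0-ac_1}{a+b}\,e\omega+d\Bigl(ef_++\frac{c_0+c_1}{a+b}\,e\Bigr).
\end{equation}
So $(a+b)R=bc_0-ac_1$.
\end{proof}

We extend $R$ by this formula to all $(a,b)\in\Z_p^2$ with $a+b\ne0$.

\begin{prop}\label{RF}
If $(a,b)$ is ordinary and $a+b\ne0$, then $R(a,b)=\cF_{a,b}(1)$.
\end{prop}
\begin{proof}
The value $\cF_{a,b}(1)$ is the limit of the ratios at $t=1$ of the truncations of $G_{a,b}$ and $F_{a,b}$ below degree $p^n$. On the set of ordinary pairs the denominators are units, and consecutive ratios are congruent modulo $p^n$ \cite[Theorem 3.3, Lemma 4.12]{A1}. (The congruences extend to $a\in\Z_{\le0}$ or $b\in\Z_{\le0}$ by continuity.) So $\cF_{a,b}(1)$ is continuous on this set. The ordinary pairs in $\Z_{\le0}^2$ are dense in it, and we may assume $a,b\in\Z_{\le0}$.

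Then $F_{a,b}$ and $G_{a,b}$ are polynomials in $t$, while $e$ and the element $m$ of \eqref{m} are polynomials in $u_1,u_2$. For such a polynomial, call the sum of its terms in $t^k=(u_1u_2)^k$ its diagonal. The diagonal of $e$ is $F_{a,b}(t)$.

The diagonal of $m$ is $G_{a,b}(t)$. Indeed, its image under $t\,d/dt$ is $F_{a,b}(t)-F_{a',b'}(t^p)$. Its constant term is
\[
\frac1p\frac d{dX}\bigl(\gamma_{a,0}(X)+\gamma_{b,0}(X)\bigr)\Big|_{X=0}=\psi_p(a)+\psi_p(b)+2\gamma_p
\]
by \cite[Lemma 3.8]{A1}. Taking residues at $u_1=0$ in \eqref{red}, we get $G_{a,b}(1)=R(a,b)F_{a,b}(1)$.
\end{proof}

Propositions \ref{anF} and \ref{RF} prove Theorem \ref{main1} (1).

\section{Non-vanishing of the regulators}\label{s4}
In case (H), let $Z\subset\bD\times\cB$ be the common zero set of the $E_j$. In case (F), let $\cB$ be a single point $\tilde\alpha$, and let $Z$ be the zero set of $(a+b)R$. In both cases, for non-resonant $\ua\in\Z_{(p)}^s$,
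\begin{equation}\label{Z}
\ve_\ua(\alpha)=0\iff(\ua,\tilde\alpha)\in Z .
\end{equation}

By a \emph{rational line} we mean a line $\ua(\tau)=\ua_0+\tau v$, where $\ua_0\in\Z_{(p)}^s$ and $v\in\Z^s$ is primitive. We choose the sign of $v$ so that its first non-zero entry is positive. We call the line \emph{admissible} if it contains a non-resonant point. For an admissible line put
\[
\chi=\#\{\tau\in\Q/\Z\mid a_i(\tau)\in\Z\text{ for some }i\}.
\]
This is a positive integer.

\subsection{Poles of the contiguity relations}
Let $\mathbf r_n(\tau)$ be the coordinate vector of $r_{nv}(\ua(\tau))(\alpha)$ in the basis of Lemma \ref{basis}. By \eqref{Qh}, \eqref{beta} and \eqref{rh}, its entries are rational functions of $\tau$ over $\Q(\alpha)$. They are regular wherever $\ua(\tau)$ is non-resonant.

\begin{lem}\label{poles}
On an admissible line, the number of distinct poles of $\mathbf r_n$ lies between $\chi n-O(1)$ and $2\chi n+O(1)$ as $n\to+\infty$.
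\end{lem}
\begin{proof}
Let $C$ be a large constant depending on the line. For the lower bound, we show that $\mathbf r_n$ has a pole at every $\tau_0\in(-n+C,-C)$ at which some $a_i(\tau_0)$ is an integer. At such a point, if $v_i\ne0$, then $a_i(\tau_0)$ has the sign of $-v_i$ and $a_i(\tau_0)+nv_i$ has the sign of $v_i$. Put $w_i=1/v_i$ if $a_i(\tau_0)\in\Z$, and $w_i=0$ otherwise.

\emph{Case} (H). Use a monotone path in \eqref{rh}. By \eqref{Qh}, every pole lies in $[-n-C,C]$ and has some $a_i(\tau)\in\Z$. This gives the upper bound.

Embed $\Q(\alpha)$ in $\C$, and continue $F_\ua(t)$ analytically along a fixed path to $t=\alpha$. The functions $(D^jF_\ua)(\alpha)$ are entire in $\ua$. The series $F_\ua$ satisfy the same relations \eqref{rel} as the $e_\ua$. Hence, with $\ua=\ua(\tau)$,
\[
\sum_{j<s}\mathbf r_{n,j}(\tau)\,(D^jF_\ua)(\alpha)=\sum\pm\frac{F_{\ua+k}(\alpha)}{a_i+k_i}.
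\]
For each $i$ with $w_i\ne0$, exactly one edge in direction $i$ has $a_i(\tau_0)+k_i=0$. Its sign is that of $v_i$, and there $F_{\ua(\tau_0)+k}=1$. So the right side has residue $\sum|w_i|>0$ at $\tau_0$, and $\mathbf r_n$ has a pole.

\emph{Case} (F). First use the path consisting of $n$ copies of a fixed path from $0$ to $v$. By \eqref{beta}, every pole is a resonant point in $[-n-C,C]$. Let $\delta\in\{0,1\}$ be the number of $\tau\in\Q/\Z$ with $\ua(\tau)\in\Z^2$. Then $\chi=|v_1|+|v_2|-\delta$. The condition $a_1+a_2\in\Z$ contributes $|v_1+v_2|-\delta\le\chi$ further classes in $\Q/\Z$. This gives the upper bound.

Next use the path with a single corner at $(0,nv_2)$. It gives
\begin{equation}\label{Bsum}
B(\ua)\,\mathbf r_n=\sum_{j=0}^{nv_2-1}\frac{B(a_1,a_2+j)}{a_2+j}+\sum_{j=0}^{nv_1-1}\frac{B(a_1+j,a_2+nv_2)}{a_1+j},
\end{equation}
where $\sum_{j=0}^{k-1}$ means $-\sum_{j=k}^{-1}$ for $k<0$. Along the line, each beta function has at most simple poles. As $(x,y)\to(x_0,0)$ in the direction of the line, the polar part of $B(x,y)$ is $1/y+1/(x-x_0)$ if $x_0\in\Z_{\le0}$, and $1/y$ otherwise. So the coefficient of $(\tau-\tau_0)^{-2}$ in \eqref{Bsum} is
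\[
\begin{cases}
w_2(w_1+w_2)+w_1^2&\text{if }v_2\ge0,\\
-w_2(w_1+w_2)+w_1(w_1+w_2)=w_1^2-w_2^2&\text{if }v_2<0.
\end{cases}
\]
The first is positive. The second vanishes only if $v=(1,-1)$ and $a_1+a_2$ is a constant integer on the line, which admissibility excludes. Thus $B(\ua)\mathbf r_n$ has a double pole at $\tau_0$, and $\mathbf r_n$ has a pole.
\end{proof}

\subsection{Non-vanishing along rational lines}
\begin{prop}\label{lines}
Let $\ua(\tau)$ be an admissible rational line. Then $Z$ does not contain $(\ua(\tau),\tilde\alpha)$ for all $\tau$ in a neighborhood of $0$ in $\Z_p$.
\end{prop}
\begin{proof}
Put $\ub(\tau)=\ua_0'+\tau v$, so that $\ua(p\tau)'=\ub(\tau)$ for $\tau\in\Z_p$. Choose $\theta\in\widehat\Z^\times$ congruent to $p$ modulo the denominator of $\ua_0'$. Then $\theta\,\ub(\tau)=\ua(\theta\tau)$ in $(\Q/\Z)^s$. So the line $\ub(\tau)$ is admissible and has the same $\chi$. Let $\mathbf r_n^*$ be the vector of Lemma \ref{poles} for this line and the fiber $\beta$.

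Suppose that $(\ua(p\tau),\tilde\alpha)\in Z$ for all $\tau\in p^k\Z_p$. There are infinitely many $\tau\in p^k\Z_{(p)}$ for which $\ua(p\tau)$ is non-resonant. For such $\tau$ and any positive $n\in p^k\Z$, the class $\ve_\ua(\alpha)$ vanishes both at $\ua=\ua(p\tau)$ and at $\ua=\ua(p\tau)+pnv$, by \eqref{Z}. Lemma \ref{contig} then gives
\begin{equation}\label{At}
\mathbf r_{pn}(p\tau)=A_\tau\,\mathbf r_n^*(\tau),
\end{equation}
where $A_\tau$ is the matrix of $p^{-1}\vp$. This matrix does not depend on $n$.

Among these $n$, choose $n_1,\dots,n_d$ such that the $\mathbf r^*_{n_j}$ form a basis of the $K(\tau)$-span of all the $\mathbf r_n^*$. Choose a matrix $A(\tau)$ over $K(\tau)$ with $A(\tau)\mathbf r^*_{n_j}(\tau)=\mathbf r_{pn_j}(p\tau)$ for all $j$.

Given $n$, write $\mathbf r_n^*=\sum f_j\mathbf r^*_{n_j}$ with $f_j\in K(\tau)$. By \eqref{At}, the equality $\mathbf r_{pn}(p\tau)=\sum f_j(\tau)\mathbf r_{pn_j}(p\tau)$ holds at infinitely many $\tau$, and hence identically. Therefore
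\[
\mathbf r_{pn}(p\tau)=A(\tau)\,\mathbf r_n^*(\tau)\qquad\text{for all positive }n\in p^k\Z .
\]
By Lemma \ref{poles}, the left side has at least $p\chi n-O(1)$ poles and the right side has at most $2\chi n+O(1)$. This is impossible, as $p\ge3$.
\end{proof}

\subsection{Dwork orbits on analytic sets}
\begin{prop}\label{dyn}
Let $\cB$ be any affinoid over $K$, and $Z\subset\bD\times\cB$ any closed analytic subset. Let $O_1,O_2,\dots$ be distinct Dwork orbits, and $\beta_1,\beta_2,\dots\in\cB(K)$. For $Y\subset\bD\times\cB$ put
\[
\mu(Y)=\limsup_{i\to\infty}\frac{\#\{\ua\in O_i\mid(\ua,\beta_i)\in Y\}}{\#O_i}.
\]
Suppose $\mu(Z)>0$. Then for some $i$ there is a rational line $\ua(\tau)$ through a point of $O_i$ such that $(\ua(\tau),\beta_i)\in Z$ for all $\tau$ near $0$.
\end{prop}
\begin{proof}
A point of period $f$ has denominator dividing $p^f-1$, so $\#O_i\to\infty$. Affinoid algebras are Noetherian. Hence there is a closed analytic subset $Y\subset Z$ which is minimal subject to $\mu(Y)>0$.

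The inverse branches of the Dwork prime are the maps $\ua\mapsto p\ua-\underline l$ with $\underline l\in\{0,\dots,p-1\}^s$. They are morphisms $\bD\to\bD$, and we let them act trivially on $\cB$. Fix an integer $L>1/\mu(Y)$. Let $\mathcal I$ be the finite set of composites of at least one and at most $L$ of these maps.

In $O_i\times\{\beta_i\}$, consider the points of $Y$ none of whose $L$ predecessors lies in $Y$. They make up a proportion at most $1/L$ of the orbit. All other points of $Y$ in the orbit lie in $\iota^{-1}Y$ for some $\iota\in\mathcal I$. Thus
\[
\sum_{\iota\in\mathcal I}\mu(Y\cap\iota^{-1}Y)\ge\mu(Y)-1/L>0 .
\]
By minimality, $\iota(Y)\subset Y$ for some $\iota\in\mathcal I$.

This map has the form $\iota(\ua)=\ua_0+q(\ua-\ua_0)$, with $q>1$ a power of $p$ and $\ua_0\in\Z_{(p)}^s$. Since $\mu(Y)>0$ and $\#O_i\to\infty$, there is a point $(\ua,\beta_i)\in Y$ with $\ua\in O_i$ and $\ua\ne\ua_0$. Then $Y$ contains $(\ua_0+q^k(\ua-\ua_0),\beta_i)$ for all $k\ge0$. These points lie on a rational line and converge to $(\ua_0,\beta_i)$. So the equations of $Z$ vanish identically on that line near $\ua_0$.
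\end{proof}

\subsection{End of the proofs}
\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Suppose that Theorem \ref{main1} (2) or Theorem \ref{main2} fails. Then there are distinct non-resonant Dwork orbits $O_i$ and fibers $\alpha_i$ such that at least $\epsilon\cdot\#O_i$ of the components vanish. By Proposition \ref{regf} and \eqref{Z}, we have $\mu(Z)\ge\epsilon$ for $\beta_i=\tilde\alpha_i$. The line given by Proposition \ref{dyn} passes through a point of some $O_i$, so it is admissible. This contradicts Proposition \ref{lines}.

For Theorem \ref{main1} (3), note that a line containing two of the pairs in \eqref{defR} is rational and admissible. Its $\Z_p$-points are covered by $p$ closed discs in $\bD$, each with a rational center. By Proposition \ref{lines}, $(a+b)R$ is not identically zero on any of them. So it has finitely many zeros on each.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
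Let $\Sigma$ be the union of the exceptional orbits in Theorem \ref{main2} for $\epsilon=1$. For coefficients $n_{\underline\nu}\in\Q_p$ we have
\[
\sum_{\underline\nu}n_{\underline\nu}\reg(\xi(\underline\nu))=\sum_\ua\hat n(\ua)\reg(\xi)_\ua,\qquad\hat n(\ua)=\sum_{\underline\nu}n_{\underline\nu}\prod_i(1-\nu_i^{-Na_i}),
\]
where $\ua$ runs over $\{1/N,\dots,(N-1)/N\}^s$. The transform $n\mapsto\hat n$ is invertible over $K$, and $\hat n(\ua)$ is the Frobenius conjugate of $\hat n(\ua')$. So if the sum vanishes, $\hat n$ is zero on every orbit that contains a non-zero component of $\reg(\xi)$. Hence $\hat n$ is supported on $\Sigma$, and (1) holds with $C=\#\Sigma$.

For (2), it remains to show that for a given orbit $O$ only finitely many $\alpha\in\Z_p$ satisfy $\ve_\ua(\alpha)=0$ for all $\ua\in O$. Here $\beta=\alpha$ and $c=\alpha^{1-p}$. By Proposition \ref{anH},
\[
E(\alpha)=\sum_r\alpha^r\bigl(\Lambda_r(D)e_{\ua'}\bigr)(\alpha)
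\]
is an analytic section of the de Rham bundle on each closed disc of radius $|p|$ around a point $\alpha_0\in\Z_p$ with $\alpha_0\not\equiv0,1$. If there were infinitely many such $\alpha$, then on one of these discs $E$ would vanish identically for all $\ua\in O$.

The derivation $\alpha\,d/d\alpha$ multiplies $\alpha^rg_r(X)$ by $r+(p-1)X$, and the Gauss--Manin connection contributes a further $X$. Hence the covariant derivative of $E$ is
\[
\sum_r\alpha^r\bigl(g_r(D)e_{\ua'}\bigr)(\alpha)-p^{-1}e_{\ua'}(\alpha).
\]
By \eqref{eg}, its vanishing means that $\vp\,e_{\ua'}(\alpha)=p\,e_\ua(\alpha)$ for all $\ua\in O$. The Frobenius $p^{s-1}\vp$ would then have slope $s$ on $H^{s-1}_\rig(V_\alpha)$. This is impossible for a smooth variety of dimension $s-1$.
\end{proof}

\begin{thebibliography}{BGT}
\bibitem[A1]{A1} M. Asakura, \emph{New $p$-adic hypergeometric functions and syntomic regulators}, arXiv:1811.03770.
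\bibitem[A2]{A2} M. Asakura, \emph{A generalization of the Ross symbols in higher $K$-groups and hypergeometric functions I}, arXiv:2003.10652.
\bibitem[A3]{A3} M. Asakura, \emph{A generalization of the Ross symbols in higher $K$-groups and hypergeometric functions II}, arXiv:2102.07946.
\bibitem[AH]{AH} M. Asakura and K. Hagihara, \emph{Frobenius structure on hypergeometric equations, $p$-adic polygamma values and $p$-adic $L$-values}, arXiv:2307.08940.
\bibitem[BC]{BC} F. Baldassarri and B. Chiarellotto, \emph{Algebraic versus rigid cohomology with logarithmic coefficients}, Barsotti Symposium in Algebraic Geometry, Academic Press, 1994.
\bibitem[BGT]{BGT} J. Bell, D. Ghioca and T. Tucker, \emph{The dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math. 53 (2015).
\bibitem[Ber]{Ber} P. Berthelot, \emph{Dualit\'e de Poincar\'e et formule de K\"unneth en cohomologie rigide}, C. R. Acad. Sci. Paris 325 (1997).
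\bibitem[Be]{Be} A. Besser, \emph{Syntomic regulators and $p$-adic integration I: rigid syntomic regulators}, Israel J. Math. 120 (2000).
\bibitem[Dw]{Dw} B. Dwork, \emph{On the Boyarsky principle}, Amer. J. Math. 105 (1983), 115--156.
\bibitem[EK]{EK} H. Esnault and M. Kerz, \emph{Arithmetic subspaces of moduli spaces of rank one local systems}, arXiv:1902.02961.
\bibitem[Ka]{Ka} K. Kato, \emph{On $p$-adic vanishing cycles (application of ideas of Fontaine--Messing)}, Adv. Stud. Pure Math. 10 (1987).
\bibitem[O]{O} N. Otsubo, \emph{On the regulator of Fermat motives and generalized hypergeometric functions}, arXiv:0909.3002.
\bibitem[Rob]{Rob} A. Robert, \emph{A Course in $p$-adic Analysis}, Graduate Texts in Mathematics 198, Springer, 2000.
\bibitem[Ro]{Ross} R. Ross, \emph{$K_2$ of Fermat curves with divisorial support at infinity}, Compositio Math. 91 (1994).
\end{thebibliography}
\end{document}
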